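\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Even subdivisions of 5-degenerate graphs:\\ a short proof of a theorem of Hou and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$, let $s_2(H)$ be the least $f$ such that, however the edges of $K_f$ are weighted by $\mathbb{Z}_2$, some subdivision of $H$ in $K_f$ has all its subdivision paths of weight zero. Hou and Wang proved that $s_2(H)=n+m$ when $H$ is 5-degenerate with $n$ vertices and $m$ edges, and so settled the case $q=2$ of a problem of Das, Dragani\'c and Steiner on $q$-divisible subdivisions. Their proof is a long case analysis with a separate argument for each value of the minimum degree. We give a short, self-contained proof based on one extremal choice: a largest clique whose edges all have weight one.
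\end{abstract}

\section{Introduction}

To form a {\em subdivision} of a graph $H$, one replaces its edges by internally disjoint paths. These are the {\em subdivision paths}, and the original vertices are the {\em branch vertices}. The subdivision is {\em $q$-divisible} if $q$ divides the length of each subdivision path. Thomassen \cite{Thomassen} showed that a large enough minimum degree, in terms of $H$ and $q$, forces a $q$-divisible subdivision of $H$. For subcubic $H$, Alon and Krivelevich found a sufficient condition that very sparse graphs can also meet.

\begin{thm}[\cite{AlonK}]
If $H$ is subcubic, $q\ge 2$, and $f$ is large enough in terms of $H$ and $q$, then every graph with a $K_f$-minor contains a $q$-divisible subdivision of $H$.
\end{thm}

Das, Dragani\'c and Steiner \cite{DDS} proved that $f=7mq+8n+14q$ is enough when $H$ has $n$ vertices and $m$ edges. A $q$-divisible subdivision of $H$ has at least $n+(q-1)m$ vertices, and they asked whether this count gives the exact answer for subdivided cliques.

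\begin{prob}[\cite{DDS}]\label{prob:DDS}
Let $H$ be subcubic, with $n$ vertices and $m$ edges. Must each subdivision of $K_{n+(q-1)m}$ contain a $q$-divisible subdivision of $H$?
\end{prob}

Hou and Wang \cite{HW} studied a weighted form of this problem. In a complete graph with edge weights in $\mathbb{Z}_q$, call a subdivision of $H$ {\em $q$-divisible} if the weights along each subdivision path sum to zero. Let $s_q(H)$ be the least $f$ for which every weighting of $K_f$ admits such a subdivision. The path lengths in a subdivision of $K_f$, taken modulo $q$, are a weighting of $K_f$. Hence the following theorem, the main result of \cite{HW}, answers Problem~\ref{prob:DDS} affirmatively for $q=2$. Recall that a graph is {\em 5-degenerate} if each of its nonempty subgraphs has a vertex of degree at most 5.

\begin{restatable}{thm}{Main}\label{thm:main}
Every 5-degenerate graph $H$ with $n$ vertices and $m$ edges satisfies $s_2(H)=n+m$.
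\end{restatable}

The only earlier proof that we know is the one in \cite[Section~4]{HW}. It deletes a vertex $u$ of minimum degree $d$ from $H$, reserves at most $d+1$ vertices of the host graph, embeds $H-u$ elsewhere by induction, and restores $u$ using the reserved vertices. The difficulty lies in choosing and using the reserved set. The five values $d=1,\dots,5$ are treated separately, with six weighted configurations for $d=4$, three more for $d=5$, and several analyses of how Hall's condition can fail.

In this paper we give a short proof of Theorem~\ref{thm:main}. We keep the induction but change the reserved set. If some triangle has all its edges of weight 1, we reserve a largest clique $Q$ with this property (or $d+1$ of its vertices) and at most one further triangle. By maximality, every vertex outside $Q$ sends an edge of weight 0 to $Q$. We shrink $Q$, building one path for each vertex removed, until it is a minimal set with this property for the vertices still to be reached. Minimality then supplies the remaining paths. This argument works in the same way for every $d$, apart from one short parity computation. If there is no such triangle, a pigeonhole count suffices.

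Section 2 contains notation and three elementary lemmas. Section 3 proves Theorem~\ref{thm:main}, and Section 4 records what the argument says about graphs of larger degeneracy.

\section{Preliminaries}

Let $G$ be a complete graph with a weighting $\omega:E(G)\to\mathbb{Z}_2$. An edge is {\em red} if its weight is 1 and {\em blue} if its weight is 0. A clique or path is red or blue if all its edges are. A path or triangle is {\em even} or {\em odd} according as its total weight is 0 or 1. Thus blue edges and red paths of length two are even, and red triangles are odd. We identify cliques with their vertex sets and write $X-x$ for $X\setminus\{x\}$. A set $X$ {\em dominates} a set $V$ if each vertex of $V$ has a blue neighbor in $X$.

\begin{defi}[$d$-hub]
Let $S$ and $V$ be disjoint vertex sets. A vertex $x\notin V$ {\em reaches $V$ through $S$} if there are even paths from $x$, one to each vertex of $V$, which have their internal vertices in $S$ and pairwise meet only in $x$. The set $S$ is a {\em $d$-hub} if $|S|\le d+1$ and, for every set $V$ of $d$ vertices outside $S$, some vertex of $S$ reaches $V$ through $S$.
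\end{defi}

The first two lemmas are known, and we include their proofs for completeness. They correspond to Observation~2.11 and Lemma~2.12 of \cite{HW}. The first describes the simplest of the connectors of \cite{DDS}, and the second is a form of Harary's balance theorem \cite{Harary} for complete graphs.

\begin{lem}\label{lem:switch}
Let $T$ be an odd triangle and $v\notin T$. Then every vertex $x\ne v$ reaches $\{v\}$ through $T$.
\end{lem}

\begin{proof}
Write $T=\{a,b,c\}$ with $x\notin\{b,c\}$. Consider the paths $xabv$ and $xacbv$, omitting the first step if $x=a$. Their weights differ by $\omega(T)=1$, so one of them is even.
\end{proof}

\begin{lem}\label{lem:odd}
If $G$ has at least $2n-1$ vertices and no blue $n$-clique, then each vertex of $G$ lies in an odd triangle.
\end{lem}

\begin{proof}
If $w$ lies in no odd triangle, then $\omega(yz)=\omega(wy)+\omega(wz)$ for every edge $yz$ of $G-w$. So the red neighbors of $w$ form a blue clique, and so does $w$ together with its blue neighbors. One of these cliques has at least $n$ vertices.
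\end{proof}

\begin{lem}\label{lem:big}
Every red $(d+1)$-clique $Q$ is a $d$-hub.
\end{lem}

\begin{proof}
Given a set $V$ of $d$ vertices outside $Q$, take a maximal matching of red edges between $Q$ and $V$. Some $x\in Q$ is unmatched. If $v\in V$ is matched to $z$, use the red path $xzv$. If $v$ is unmatched, use the edge $xv$, which is blue by maximality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

When there is no red $(d+1)$-clique, our hub will have the following shape.

\begin{defi}[$d$-frame]
A {\em $d$-frame} is a pair $(Q,T)$ of vertex sets with $3\le |Q|\le d+1$ such that either
\begin{itemize}
\item $T=\emptyset$ and $|Q|\ge d$, or
\item $T$ is an odd triangle, $|Q\cap T|\le 1$ and $|Q\setminus T|=d-2$.
\end{itemize}
In both cases $|Q\cup T|\le d+1$.
\end{defi}

In the next two lemmas, $(Q,T)$ is a $d$-frame and $V$ is a set of $d$ vertices outside $Q\cup T$. The first lemma uses odd triangles to bypass red edges, as is done in \cite{HW}.

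\begin{lem}\label{lem:pair}
If $Q$ is an odd triangle and $Q-z$ dominates $V$ for some $z\in Q\setminus T$, then some vertex of $Q$ reaches $V$ through $Q\cup T$.
\end{lem}

\begin{proof}
Write $Q-z=\{w,x\}$ with $x\notin T$. Together, $w$ and $x$ send at most $d$ red edges to $V$. Each of them reaches its blue neighbors by single edges. If one of them has at most one red neighbor in $V$, we finish by applying Lemma~\ref{lem:switch} to $Q$.

Otherwise $d\ge 4$, so $T$ is an odd triangle. Either $Q\cap T=\{w\}$, $d=4$, and $w$ has exactly two red neighbors in $V$; or $Q\cap T=\emptyset$, $d=5$, and one of $w,x$ has exactly two. By Lemma~\ref{lem:switch}, this vertex reaches one of the two through $Q$ and the other through $T$, and the two paths share only their first vertex.
\end{proof}

The second lemma is the heart of the proof. It uses the familiar fact that each vertex of a minimal dominating set has a private neighbor (see \cite{Ore}).

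\begin{lem}\label{lem:key}
If $Q$ is a red clique of order at most $d$ and $Q$ dominates $V$, then some vertex of $Q$ reaches $V$ through $Q\cup T$.
\end{lem}

\begin{proof}
We use induction on $|Q|$. Put $P=Q\setminus T$, so that $|P|\ge |Q|-1\ge 2$.

\medskip
\noindent\textbf{Case 1.} $Q-z$ dominates $V$ for some $z\in P$.

If $|Q|=3$, apply Lemma~\ref{lem:pair}, so let $|Q|\ge 4$. We may assume that $z$ has a red neighbor $v\in V$, since otherwise $z$ reaches $V$ by blue edges. The pair $(Q-z,T)$ is a $(d-1)$-frame. By induction, some $x\in Q-z$ reaches $V-v$ through $(Q-z)\cup T$. Add the red path $xzv$.

\medskip
\noindent\textbf{Case 2.} For each $z\in P$ there is a vertex $v_z\in V$ whose only blue neighbor in $Q$ is $z$.

The vertices $v_z$ are distinct; let $V_0$ be the set of them. Then
\begin{equation}\label{eq:shift}
\text{every $x\in Q$ with $|P-x|\ge 2$ reaches $V_0$ through $P$.}
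\end{equation}
Indeed, let $\pi$ be a permutation of $P-x$ with no fixed point. Take the red paths $x\,\pi(z)\,v_z$ for $z\in P-x$, together with the blue edge $xv_x$ if $x\in P$.

If $T=\emptyset$, then $|P|=d\ge 3$ and $V_0=V$, so we are done. Otherwise $V\setminus V_0$ consists of two vertices $s$ and $t$. Suppose that one of them has a blue neighbor $x\in Q$ with $|P-x|\ge 2$. Then $x$ reaches that one by an edge, the other through $T$ by Lemma~\ref{lem:switch}, and $V_0$ through $P$ by \eqref{eq:shift}. As $P\cap T=\emptyset$, we are again done.

Since $Q$ dominates $V$, the only remaining possibility is that $P=\{a,b\}$, $Q=\{a,b,w\}$, $T=\{w,y,y'\}$, and $\{a,b\}$ dominates $\{s,t\}$. By symmetry, let $as$ be blue. The paths $av_a$, $as$ and $awv_b$ are even, so $a$ reaches $V$ unless
\begin{equation}\label{eq:a}
\text{every $a$--$t$ path with internal vertices in $\{b,y,y'\}$ is odd.}
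\end{equation}
Assume \eqref{eq:a}. In particular $at$ is red, so $bt$ is blue. The paths $bv_b$, $bt$ and $bwv_a$ are then even, so $b$ reaches $V$ unless
\begin{equation}\label{eq:b}
\text{every $b$--$s$ path with internal vertices in $\{a,y,y'\}$ is odd.}
\end{equation}
Assume \eqref{eq:b} as well. Comparing the odd paths $ayt$ and $ayy't$ gives $\omega(yt)+\omega(y't)=\omega(yy')$. Hence the weights of the paths $wyt$ and $wy't$ sum to $\omega(T)=1$. By the symmetry of $y$ and $y'$, let $wyt$ be even and $wy't$ odd. Since $ab$ is red, comparing the odd paths $ay't$ and $bay's$ gives $\omega(y's)\ne\omega(y't)$, so the path $wy's$ is even. Thus $w$ reaches $V$ by the paths $wyt$, $wy's$, $wbv_a$ and $wav_b$.
\end{proof}

We can now prove the main theorem, which we state again.

\Main*

\begin{proof}
If all edges are red, every even subdivision path has an internal vertex. Hence $s_2(H)\ge n+m$.

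For the upper bound we use induction on $n$, the case $n=1$ being trivial. Let $n\ge 2$ and let $G$ be a $\mathbb{Z}_2$-weighted $K_{n+m}$. We may assume that $G$ has no blue $n$-clique, as a blue copy of $H$ is a 2-divisible subdivision. In particular, $G$ has a red edge. Let $u$ be a vertex of $H$ of minimum degree $d\le 5$.

It is enough to find a $d$-hub $S$ in $G$. Indeed, $G-S$ has at least $(n-1)+(m-d)$ vertices, so by induction it contains a 2-divisible subdivision of $H-u$. Some $x\in S$ reaches, through $S$, the $d$ branch vertices that represent the neighbors of $u$. These paths complete the subdivision, with $x$ representing $u$.

By Lemma~\ref{lem:big}, we may assume that $G$ has no red $(d+1)$-clique, and so $d\ge 2$. As $m\ge dn/2$, we have
\[
n+m-(d-2)\ \ge\ 2n+\tfrac12(d-2)(n-2)\ \ge\ 2n .
\]
Lemma~\ref{lem:odd} therefore shows that
\begin{equation}\label{eq:supply}
\text{if $|P|=d-2$, then each vertex of $G-P$ lies in an odd triangle of $G-P$.}
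\end{equation}
Choose $Q$ as follows.
\begin{itemize}
\item[(i)] If $G$ has a red triangle, let $Q$ be a largest red clique. Then $|Q|\le d$, and by maximality $Q$ dominates all vertices outside $Q$.
\item[(ii)] Otherwise, let $Q$ be any odd triangle; one exists by \eqref{eq:supply}. Pick $z\in Q$ such that $Q-z$ is a red edge. As there is no red triangle, $Q-z$ dominates all vertices outside $Q$.
\end{itemize}
In both cases $3\le |Q|\le d+1$. If $|Q|\ge d$, put $T=\emptyset$. If not, then $|Q|\in\{d-2,d-1\}$ because $d\le 5$. Choose a set $P$ of $d-2$ vertices of $Q$, including $z$ in case (ii). By \eqref{eq:supply}, $G-P$ has an odd triangle $T$ that contains the remaining vertex of $Q$, if there is one.

Now $(Q,T)$ is a $d$-frame. So $Q\cup T$ is a $d$-hub, by Lemma~\ref{lem:key} in case (i) and by Lemma~\ref{lem:pair} in case (ii).
\end{proof}

\section{Concluding remarks}

Hou and Wang \cite{HW} also determined $s_q(H)$ for trees and gave upper bounds for general $H$ and $q$; we have not revisited those results. They asked whether $s_q(H)=n+(q-1)m$ always holds. The present proof leaves this open even for $q=2$.

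\begin{prob}[\cite{HW}]\label{prob:all}
Can the degeneracy assumption be dropped from Theorem~\ref{thm:main}?
\end{prob}

None of our lemmas assumes an upper bound on $d$. The inequality $d\le 5$ was used once, to deduce $|Q|\ge d-2$ from $|Q|\ge 3$. Consequently, if $H$ is a graph with $s_2(H)>n+m$ and as few vertices as possible, then its minimum degree $d$ is at least 6, and a weighting of $K_{n+m}$ with no 2-divisible subdivision of $H$ has no red $(d-2)$-clique. Only such weightings remain to be treated in Problem~\ref{prob:all}.

\end{document}
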